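\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
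\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\Me}{\mathcal{M}_{\mathrm{eff}}}
\newcommand{\Mc}{\mathcal{M}_{\mathrm{ord}}}
\newcommand{\He}{\mathrm{H}_{\mathrm{eff}}}
\newcommand{\re}{\rho_{\mathrm{eff}}}
\newcommand{\rN}{\rho_{\mathrm{N}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\title{Artin motives and $1$-motives in effective Nori motives\\ over a general base.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
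Tubach showed that Voevodsky and Nori Artin motives agree over a variety of characteristic zero. Working with effective Nori motives, we extend this comparison in two directions. For Artin motives it holds over every finite dimensional Noetherian $\Z[1/\ell]$-scheme, including in positive and mixed characteristic. In characteristic zero it holds for all $1$-motives. Both statements are equivalences of stable $\infty$-categories. We also prove that, once the Lefschetz motive is inverted, the Nori realisation remains faithful on relative $1$-motives and is fully faithful on their heart.
\end{abstract}
\tableofcontents

\subsection{Introduction.}
Let $k$ be a subfield of $\C$. The motives of Voevodsky and of Nori over $k$ have been compared in dimensions $0$ and $1$. In dimension $0$ both theories give the Artin representations of $\mathrm{Gal}(\overline{k}/k)$. In dimension $1$ both give Deligne's $1$-motives, by Voevodsky and Orgogozo \cite{Org} on one side and by Ayoub and Barbieri-Viale \cite{ABV} on the other. The theorem of Ayoub and Barbieri-Viale takes place in Nori's category of \emph{effective} motives. Whether inverting the Lefschetz motive creates new extensions between $1$-motives is the subject of a conjecture of Deligne \cite[2.4]{Del}, see the introduction of \cite{ABV}.

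Now let $X$ be of finite type over a field of characteristic zero. Write $\DM(X)$ for the $\infty$-category of rational étale motives, and $\DN(X)$ for the ind-completion of the bounded derived category of the Nori motives of Ivorra and Morel \cite{IM}. Tubach constructed in \cite{TubR} a realisation $\rN\colon\DM(X)\to\DN(X)$ compatible with the six operations. The main theorem of \cite{TubA} says that it restricts to an equivalence $\DM^0(X)\simeq\DN^0(X)$ on Artin motives, and Ruimy and Tubach \cite{RT} extended this to integral coefficients, still in characteristic zero. The proof rests on the vanishing of certain $\Ext$ groups of Nori motives for reasons of weight. For $1$-motives the corresponding groups are not zero, and in positive characteristic the semi-simplicity behind their vanishing is not available. We show that both difficulties can be overcome in effective Nori motives.

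Fix a prime $\ell$. \emph{All schemes are Noetherian $\Z[1/\ell]$-schemes of finite dimension}, motives have rational coefficients, and an index $c$ denotes compact objects. We write
\[\rho_\ell\colon\DM(X)\to\Dd_\ell(X):=\Ind\Dd^b_c(X,\Q_\ell)\]
for the $\ell$-adic realisation (\cite{AyoE}, \cite[Section 7.2]{CD}), and we set $h^n=\HH^n\circ\rho_\ell$, using the ordinary t-structure.

\begin{defi}\label{alldef}
Let $X$ be a scheme.
\begin{enumerate}
\item Cohomological motives $\DM^\coh(X)$ form the localising subcategory of $\DM(X)$ generated by the $f_*\Q_Y$ with $f\colon Y\to X$ proper. Asking the fibres of $f$ to have dimension $\leqslant n$ defines the $n$-motives $\DM^n(X)$. Artin motives are the $0$-motives.
\item The functor $h^0$ extends to an exact functor on the abelian category of finitely presented additive presheaves on the homotopy category of $\DM^\coh_c(X)$. The category $\Me(X)$ of \emph{effective Nori motives} is the quotient by the kernel of this extension. Thus $h^0$ factors as
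\[\DM^\coh_c(X)\xrightarrow{\ \He\ }\Me(X)\xrightarrow{\ \iota\ }\mathrm{Cons}(X,\Q_\ell)\]
with $\He$ cohomological and $\iota$ exact and faithful. We put $\DN_\eff(X)=\Ind\Dd^b(\Me(X))$.
\end{enumerate}
\end{defi}

This is the construction of \cite{IM}, applied to cohomological motives and to the ordinary t-structure. It comes with a universal property: composing with $\He$ identifies the category of exact functors out of $\Me(X)$ with that of cohomological functors killing every morphism killed by $h^0$. Over a subfield of $\C$ one gets Nori's effective cohomological motives (compare \cite[Section 10.1]{HMS}; we shall not use this). Relative effective motives built from quivers of pairs were studied by Arapura \cite{Ara} and Ivorra \cite{Ivo}. Our main result is the following.

\begin{thm}[Proposition \ref{existence} and Theorem \ref{thmA}]\label{introA}
For every scheme $X$ there is an essentially unique exact functor
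\[\re\colon\DM^\coh_c(X)\to\Dd^b(\Me(X))\]
with $\HH^0\circ\re\simeq\He$. Let $\DN^n_\eff(X)$ be the localising subcategory of $\DN_\eff(X)$ generated by the image of $\DM^n_c(X)$.
\begin{enumerate}
\item The functor $\DM^0(X)\to\DN^0_\eff(X)$ is an equivalence.
\item If $X$ is a $\Q$-scheme, the functor $\DM^1(X)\to\DN^1_\eff(X)$ is an equivalence.
\end{enumerate}
\end{thm}

For instance, over any $\Q$-scheme the Yoneda groups $\Ext^n_{\Me(X)}(\Q(-1),\Q)$ are the motivic cohomology groups $\HH^n(X,\Q(1))$. For singular $X$ these can be nonzero in arbitrarily large degree. Our second result concerns the categories used in \cite{TubA}.

\begin{thm}[Proposition \ref{stabilisation} and Theorem \ref{thmB}]\label{introB}
Let $p\colon X\to\Spec k$ be of finite type, with $k$ a field of characteristic zero.
\begin{enumerate}
\item Inverting the twist by $\Q(-1)$ turns $\Dd^b(\Me(X))$ into $\DN_c(X)$ and $\re$ into $\rN$.
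\item For $M\in\DM^1_c(X)$ and $N\in\DM^\coh_c(X)$, the map $\Hom(M,N)\to\Hom(\rN M,\rN N)$ is injective. It is bijective if $\HH^b(p_*\sHom(\rN M,\rN N))$ has weights $\geqslant0$ for all $b<0$.
\end{enumerate}
\end{thm}

The weight condition always holds if $M$ is an Artin motive, so this contains the main theorem of \cite{TubA}. It also holds if $M$ and $N$ lie in the heart of the motivic t-structure on $\DM^1_c(X)$.

Two natural statements are \emph{not} proved here. The first is the fullness of $\rN$ on all of $\DM^1_c(X)$. We reduce it to $X=\Spec k$, where it includes a form of Deligne's conjecture (Remark \ref{remDeligne}). The second is Theorem \ref{introA}(2) in positive characteristic. There we need either that $M$ has no part of weight $2$, or that homological and numerical equivalence agree for $1$-cycles (Proposition \ref{relative} and Remark \ref{remp}).

Over a field we follow \cite{ABV} and descend the derived Picard functor to an exact functor on $\Me(k)$. Over a base, the difficulty is that $\Dd^b(\Me(X))$ comes with neither a realisation nor a functor $i^!$. We obtain both from one acyclicity statement, Proposition \ref{acyclic}. Its proof adapts Nori's way of effacing cohomology along a family of lines \cite{Nori}, which was used for Nori motives in \cite{TubR} and carried over to étale sheaves in positive characteristic by Barrett \cite{Bar}. Our version is local and only needs proper base change, which is why it works in mixed characteristic.

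\subsection{Motives over a field.}
Let $k$ be a field. None of the categories of Definition \ref{alldef} changes under a purely inseparable extension (\cite[Section 1]{PLb}), so in this section we assume $k$ perfect. For $p\colon Y\to\Spec k$ of finite type we write $\Gamma(Y)=p_*\Q_Y$ and $\HH^q(Y)=h^q(\Gamma(Y))$. Duality identifies $\DM^\coh_c(k)$ with the opposite of Voevodsky's category of effective geometric motives. We use the following results, for which see \cite[Section 3]{Org}, \cite[Theorem 6.2.1 and Corollary 10.2.3]{BVK} and the summary in the introduction of \cite{PLb}.

\begin{thm}[Voevodsky -- Orgogozo -- Barbieri-Viale -- Kahn]\label{recall}
Let $\mcal^1(k)$ be the abelian category of Deligne $1$-motives up to isogeny, twisted so as to have weights $0,1,2$.
\begin{enumerate}
\item The category $\mcal^1(k)$ has cohomological dimension $\leqslant1$, and $\DM^1_c(k)\simeq\Dd^b(\mcal^1(k))$. On this category $\rho_\ell$ is t-exact and conservative.
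\item The inclusion $\DM^1_c(k)\subset\DM^\coh_c(k)$ has a right adjoint $\omega^1$. For $Y$ smooth and projective, $\HH^q(\omega^1\Gamma(Y))$ is pure of weight $q$ and vanishes unless $q=0,1,2$. Its rank is $\dim\HH^q(Y)$ for $q=0,1$, and is the rank of $\NS(Y_{\overline{k}})$ for $q=2$.
\end{enumerate}
\end{thm}

It follows that the counit identifies $h^q(\omega^1\Gamma(Y))$ with $\HH^q(Y)$ for $q\leqslant1$, and with the span of the divisor classes for $q=2$. Indeed the dimensions agree, and these subspaces are reached by morphisms from $1$-motives to $\Gamma(Y)$. Such morphisms are given, after a finite extension of $k$, by the components of $Y$, by the Poincaré bundle restricted to a curve generating the Picard variety, and by divisors.

\begin{defi}\label{defT}
A field $k$ \emph{satisfies} (D) if, on every smooth projective $\overline{k}$-variety, numerically trivial $1$-cycles have trivial class in $\Q_\ell$-cohomology. If $k$ satisfies (D) we put $\tcal(k)=\DM^1_c(k)$. Otherwise we let $\tcal(k)\subset\DM^1_c(k)$ consist of the objects whose cohomology has weights $\leqslant1$.
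\end{defi}

Fields of characteristic zero satisfy (D), by \cite{Lie}. In all cases $\tcal(k)$ contains $\DM^0_c(k)$ and inherits a t-structure, whose heart we call $\bcal(k)$. Its inclusion in $\DM^\coh_c(k)$ has a right adjoint $\omega$, namely $\omega^1$ or $W_1\omega^1$, where $W_1$ is the exact functor given by the weight filtration.

\begin{lem}\label{inj}
For $N\in\DM^\coh_c(k)$ the map $h^0(\omega N)\to h^0(N)$ is injective.
\end{lem}
\begin{proof}
We first show that on effective Chow motives each $h^q\omega\to h^q$ has a natural retraction. This map is bijective or has zero source, except when $q=2$ and $k$ satisfies (D). In that case let $T(Y)\subset\HH^2(Y)$ be the orthogonal of the $1$-cycles of $Y_{\overline{k}}$. It is preserved by correspondences. The intersection pairing between $\NS(Y_{\overline{k}})_\Q$ and $1$-cycles modulo numerical equivalence is perfect. Hence $T(Y)$ meets the span of the divisors trivially, and by (D) its codimension is at most the rank of $\NS(Y_{\overline{k}})$. So $T(Y)$ is a natural complement.

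By Bondarko \cite{Bon}, $N$ has a finite filtration with graded pieces $N^a[-a]$, where the $N^a$ are effective Chow motives. The spectral sequence $E_1^{a,q}=h^q(N^a)\Rightarrow h^{a+q}(N)$ degenerates at $E_2$: the filtration is defined over a finitely generated field, and the row $q$ is then pure of Frobenius weight $q$. Applying $\omega$ to the filtration gives a second spectral sequence $E'$ and a morphism $E'\to E$. By the first paragraph it is split injective on the complexes $E_1^{\bullet,q}$, hence injective on $E_2$. Therefore $E'$ also degenerates at $E_2$, and the map of abutments is injective.
\end{proof}

For $k\subset\C$ the next proposition is due to Ayoub and Barbieri-Viale \cite{ABV}.

\begin{prop}\label{adjoint}
The exact functor $\nu\colon\bcal(k)\to\Me(k)$ induced by $\He$ is fully faithful. It has an exact right adjoint $w$, and $w\circ\He\simeq\HH^0\circ\omega$.
\end{prop}
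\begin{proof}
If $h^0(f)=0$ then $h^0(\omega f)=0$ by Lemma \ref{inj}. Hence $\HH^0(\omega f)=0$, since $\rho_\ell$ is faithful on $\bcal(k)$. The universal property gives an exact functor $w$ with $w\He\simeq\HH^0\omega$.

On $\tcal(k)$ we have $\He\simeq\nu\HH^0$, by t-exactness of $\rho_\ell$. So the counit of $\omega$ gives a transformation $\nu w\He\simeq\He\omega\to\He$, which descends to $\nu w\to\mathrm{Id}$. The unit of $\omega$ gives an isomorphism $\mathrm{Id}\simeq w\nu$. The triangle identities can be checked on objects of $\bcal(k)$ and on objects $\He(N)$, where they follow from those for $\omega$.
\end{proof}

We also need a weak form of truncation. It is a variant of Ayoub's connectivity theorem for motivic Hopf algebras (\cite[Corollaire 2.105]{AyoH}, see also \cite{AyoW}), and we prove it with Nori's cellular method.

\begin{prop}\label{truncfield}
Every $M\in\DM^\coh_c(k)$ has a morphism $M\to M'$ in $\DM^\coh_c(k)$ which is injective on $h^0$, with $h^n(M')=0$ for $n>0$.
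\end{prop}
\begin{proof}
A solution over $\overline{k}$ is defined over a finite extension $e\colon\Spec k'\to\Spec k$, and then $M\to e_*e^*M\to e_*M'$ is a solution over $k$. So assume $k=\overline{k}$.

Voevodsky's category of effective motives is a localisation of the derived category of presheaves of $\Q$-vector spaces on smooth affine $k$-schemes (\cite[Appendice B]{AyoH} in characteristic zero, \cite{Vez} in general). By compactness and duality, $M$ is a retract of $\Gamma(Y_\bullet)$, where $Y_\bullet$ is a bounded chain complex in the $\Q$-linear additive envelope of affine $k$-schemes. We may assume $M=\Gamma(Y_\bullet)$. This object has a finite filtration with graded pieces $\Gamma(Y_a)[-a]$.

Recall the basic lemma (\cite[Lemma 3.3]{Bei}, \cite[Section 2.5]{HMS}). If $Y$ is affine of dimension $\leqslant m$, each closed subset of dimension $<m$ lies in a closed subset $Y'$ of dimension $<m$ such that $\HH^q(Y,Y')=0$ for $q\neq m$. By iteration, each closed subset of dimension $\leqslant s$ lies in a closed subset $Z$ of dimension $\leqslant s$ with $\HH^q(Y,Z)=0$ for $q\leqslant s$.

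Put $Z_a=\emptyset$ for $a>0$. By descending induction on $a\leqslant0$, choose in each summand of $Y_a$ such a subset with $s=-a$, containing the images of $Z_{a+1}$ under the finitely many morphisms that occur in the differential. These subsets form a complex $Z_\bullet$ mapping to $Y_\bullet$. Let $M'=\Gamma(Z_\bullet)$. By Artin vanishing $h^n(M')=0$ for $n>0$. The fibre of $M\to M'$ has $h^0=0$, because $\HH^{-a}(Y_a,Z_a)=0$ for all $a$.
\end{proof}

\subsection{General permanence properties.}
A \emph{base ring} is a field or an excellent Dedekind domain. A scheme is \emph{admissible} if it is of finite type over a base ring. Over admissible schemes the six operations preserve compact objects and commute with $\rho_\ell$ (\cite{AyoE}, \cite{CD}). On $\Dd_\ell$ they are extended by ind-completion. The next proposition is taken from \cite[Section 1]{PLb}.

\begin{prop}[Pepin Lehalleur]\label{stabop}
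\leavevmode
\begin{enumerate}
\item Pullbacks, and $f_!$ for $f$ quasi-finite and separated, preserve $\DM^\coh_c$ and $\DM^n_c$. Tensor products and the twist by $\Q(-1)$ preserve $\DM^\coh_c$.
\item Over admissible schemes, $\DM^\coh_c$ is preserved by $f_*$ for $f$ of finite type and by $i^!$ for $i$ a closed immersion.
\item The thick category $\DM^n_c(X)$ is generated by the $g_\sharp\Q(-n)$ with $g$ smooth of relative dimension $\leqslant n$.
\item The categories $\DM^\coh_c$ and $\DM^n_c$ are \emph{continuous}: they send cofiltered limits of schemes with affine transition maps to colimits.
\end{enumerate}
\end{prop}

Let $i$ and $j$ be complementary closed and open immersions. The functors $f^*$, $j_!$, $i_*$ and the twist by $\Q(-1)$ commute with $h^0$. By the universal property they descend to exact functors on $\Me$, together with the adjunctions $(j_!,j^*)$ and $(i^*,i_*)$. The sequence
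\[0\to j_!j^*F\to F\to i_*i^*F\to0\]
is exact, and $j_!$ and $i_*$ are fully faithful, as one checks after applying $\iota$. All this passes to $\Dd^b(\Me)$. Since constructible sheaves are Noetherian objects, so are the objects of $\Me(X)$.

\begin{prop}\label{continuity}
The categories $\Me$ and $\Dd^b(\Me)$ are continuous.
\end{prop}
\begin{proof}
Finitely presented presheaves, Serre quotients and bounded derived categories commute with filtered colimits. So we only need that a constructible sheaf on $X_0$ which vanishes on $\lim X_\alpha$ vanishes on some $X_\alpha$. This holds because the set of points where its stalk is nonzero is constructible.
\end{proof}

The following lemma lets us treat any point as a closed point.

\begin{lem}\label{closed}
Let $x$ be a point of an admissible scheme $X$. There is a cofiltered limit $X'$ of affine open neighbourhoods of $x$ which is of finite type over a local base ring, and in which $x$ is a closed point of the closed fibre. If $x$ is a generic point of a closed subset $Z$, we can arrange that $Z\cap X'=\{x\}$.
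\end{lem}
\begin{proof}
Shrink $X$ so that it is affine over the base ring $R$ and $Z=\overline{\{x\}}$. Let $\mathfrak{p}\subset R$ be the image of $x$. Choose functions $t_1,\dots,t_d$ on $X$ giving a transcendence basis of $\kappa(x)$ over $\kappa(\mathfrak{p})$. Then take the base change of $X$ from $R[t_1,\dots,t_d]$ to its localisation at the prime generated by $\mathfrak{p}$.
\end{proof}

\subsection{Saturated motives.}
In this section all schemes are admissible.

\begin{defi}
An object $J\in\DM^\coh(X)$ is \emph{saturated} if, for every morphism $M\to M'$ in $\DM^\coh_c(X)$ which is injective on $h^0$, every map $M\to J$ extends to $M'$.
\end{defi}

\begin{lem}\label{stabsat}
Saturated objects are preserved by $f_*$ for $f$ of finite type, by $i^!$ for $i$ a closed immersion, by separated étale pullbacks, and by restriction to a cofiltered limit of affine open subschemes.
\end{lem}
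\begin{proof}
The first three functors preserve $\DM^\coh$, and their left adjoints preserve $\DM^\coh_c$ and commute with $h^0$. For the last one, an extension problem over the limit descends to one of the open subschemes by continuity. After shrinking this open subscheme, the map $M\to M'$ is injective on $h^0$ there.
\end{proof}

Let $\phi$ be one of the left t-exact functors $f_*$ or $i^!$. The truncation $\rho_\ell J\to\tau^{\geqslant q}\rho_\ell J$ gives a natural \emph{edge map}
\[h^q(\phi J)\to\phi\,h^q(J).\]
The functor $\phi$ has finite cohomological amplitude. So if $\phi\,h^q(J)$ is concentrated in degree $0$ for every $q$, all the edge maps are equivalences.

\begin{lem}\label{trait}
Let $X$ be the spectrum of an excellent discrete valuation ring, with closed point $z$, and let $J$ be saturated. Then $z^!h^q(J)$ is concentrated in degree $0$ for all $q$.
\end{lem}
\begin{proof}
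Let $j$ be the inclusion of the generic point and $I$ the inertia group. For a sheaf $V$ on the generic point, $z^*j_*V$ computes $\HH^*(I,V)$, which vanishes in degrees $\geqslant2$.

We kill $\HH^1$ with the logarithm used in the construction of unipotent nearby cycles. Let $\Q\to\mathcal{K}\to\Q(-1)$ be the Kummer motive of a uniformiser. Up to a twist, $\HH^1(I,V)$ is the cokernel of the logarithm of monodromy $\mathsf{N}$ on the part of $V$ where $I$ acts unipotently. The realisation of $\mathrm{Sym}^n\mathcal{K}$ has a basis $e_0,\dots,e_n$ in which $e_0$ spans the image of $\Q$ and $\mathsf{N}e_a=e_{a-1}$. If $\mathsf{N}^nv=0$, then
\[v\otimes e_0=\mathsf{N}\Big(\sum_{a=1}^n(-\mathsf{N})^{a-1}v\otimes e_a\Big).\]
Hence, for $M$ compact and $n$ large, $M\to M\otimes\mathrm{Sym}^n\mathcal{K}$ induces zero on all $\HH^1(I,h^q(-))$. This morphism is injective on $h^0$, so every map $M\to j^*J$ factors through it. As $j^*J$ is a filtered colimit of compact cohomological motives, $j_*j^*h^q(J)$ is concentrated in degree $0$ for all $q$. It is therefore equal to $h^q(j_*j^*J)$.

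By the localisation triangle, it remains to see that $h^q(J)\to h^q(j_*j^*J)$ is onto. For $M\in\DM^\coh_c(X)$, a map $M\to j_*j^*J$ amounts to a map $j_!j^*M\to J$. This extends along $j_!j^*M\to M$, so the given map lifts to $J$. Surjectivity follows.
\end{proof}

\begin{prop}\label{acyclic}
Let $X$ be of finite type over a local base ring $R$, let $z$ be a closed point of the closed fibre, and let $J\in\DM^\coh(X)$ be saturated. Then $z^!h^q(J)$ is concentrated in degree $0$ for all $q$. In particular the edge maps $h^q(z^!J)\to z^!h^q(J)$ are equivalences.
\end{prop}
\begin{proof}
The question is local at $z$. Embedding a neighbourhood of $z$ as a closed subscheme of $\A^r_R\subset\PP^r_R$ and pushing $J$ forward, we may assume that $X=\PP^r_R$. We argue by induction on $r$, for all $R$ at once. For $r=0$ the claim is trivial if $R$ is a field, and is Lemma \ref{trait} otherwise.

Let $r\geqslant1$. Take a map $M\to J$ with $M\in\DM^\coh_c(X)$, and put $F=h^q(M)$ and $G=h^q(J)$. It suffices to show that $\HH^a(z^!F)\to\HH^a(z^!G)$ is zero for $a>0$.

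\emph{Step 1: choice of a projection.} Choose a form of positive degree over $R$, nonzero on the closed fibre, whose zero locus $V$ contains $z$ and is such that all $h^n(M)$ are lisse on each fibre of $U=X\smallsetminus V$ over $\Spec R$. To get one, multiply a primitive form which works on the generic fibre by a lift of one which works on the closed fibre. Our claim may be checked after a finite étale extension of $R$, so we may assume that $U$ has a section $o$.

Let $E=X\smallsetminus o$ and let $\pi\colon E\to S=\PP^{r-1}_R$ be the projection from $o$. This is a line bundle, and $V\to S$ is finite and surjective. Let $b\colon\overline{E}\to X$ be the blow-up of $o$. It is a $\PP^1$-bundle $\overline{\pi}\colon\overline{E}\to S$, and $u\colon E\to\overline{E}$ is the complement of the section at infinity. We omit restrictions to $E$ from the notation.

\emph{Step 2: the map $\pi_!F\to\pi_*G$ factors through $h^q(\pi_*J)$.} For a motive or an $\ell$-adic complex $P$ on $X$, write $P_U\to P\to P_V$ for the localisation sequence, $P_U$ being the extension by zero from $U$. Put
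\[A(P)=\overline{\pi}_*(b^*P_U\otimes u_*\Q).\]
The maps $u_!u^*\to\mathrm{Id}\to u_*u^*$ give $\pi_!P_U\to A(P)\to\pi_*P_U$. By adjunction we get a map $\pi^*A(P)\to P$ on $E$, and we let $T(P)$ be its cofibre. There is then a natural morphism of cofibre sequences
\[\begin{tikzcd}
\pi_!P_U\ar[r]\ar[d]&\pi_!P\ar[r]\ar[d]&\pi_!P_V\ar[d,"\beta_P"]\\
\pi_*\pi^*A(P)\ar[r]&\pi_*P\ar[r]&\pi_*T(P).
\end{tikzcd}\]
These constructions commute with $\rho_\ell$ and preserve $\DM^\coh_c$.

Let $F'$ be any of the sheaves $h^n(M)$. On a geometric fibre of $\overline{\pi}$, the sheaf $b^*F'_U$ is the extension by zero of a lisse sheaf from the complement of a nonempty finite subset of $\A^1$. In particular its restriction to this fibre is lisse near infinity. The formation of $u_*\Q_\ell$ commutes with base change on $S$. So by proper base change the stalks of $A(F')$ are the complexes $\mathrm{R}\Gamma(\A^1,F'_U)$, which are concentrated in degree $1$. Hence $T(F')$ is a sheaf, sitting in an exact sequence
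\[0\to F'\to T(F')\to\pi^*\HH^1(A(F'))\to0.\]
This holds for all cohomology sheaves of $M$. Therefore $h^n(T(M))=T(h^n(M))$, and $M\to T(M)$ is injective on $h^0$. As $J$ is saturated on $E$, the map $M\to J$ factors there through $T(M)$.

Thus $\pi_!F\to\pi_*G$ factors through $\beta_F\colon\pi_!F_V\to\pi_*T(F)$. Since $V$ is finite over $S$, we have $\pi_!F_V=h^q(\pi_!M_V)$. Naturality of $\beta$ for the maps $\rho_\ell M\to\tau^{\geqslant q}\rho_\ell M\leftarrow F[-q]$ shows that $\beta_F$ is the top row of the commutative diagram
\[\begin{tikzcd}
h^q(\pi_!M_V)\ar[r,"h^q(\beta_M)"]&h^q(\pi_*T(M))\ar[r,"\mathrm{edge}"]\ar[d]&\pi_*T(F)\ar[d]\\
&h^q(\pi_*J)\ar[r,"\mathrm{edge}"]&\pi_*G.
\end{tikzcd}\]
This proves Step 2.

Let $s=\pi(z)$ and let $e\colon z\to s$ be the induced finite morphism. The motive $\pi_*J$ is saturated on $\PP^{r-1}_R$, so $s^!h^q(\pi_*J)$ is concentrated in degree $0$ by induction. Hence the composite $e_*z^!F\to s^!\pi_!F\to s^!\pi_*G$ is zero on $\HH^a$. This composite is also $e_*z^!F\to e_*z^!G\to s^!\pi_*G$. As $e_*$ is exact and faithful on sheaves, the next step ends the proof.

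\emph{Step 3: the map $e_*z^!G\to s^!\pi_*G$ is injective on $\HH^a$ for $a>0$.} Let $\lambda\colon L\to E$ be the fibre of $\pi$ over $s$, with projection $\pi_L\colon L\to s$, and put $K=\lambda^!G$. Our map is $e_*z^!K\to\pi_{L*}K$. Composing with $\pi_{L*}K\to e_*z^*K$, it suffices to show that $\HH^a(z^!K)\to\HH^a(z^*K)$ is injective.

Let $C$ be the cofibre of the edge map $h^q(\lambda^!J)\to K$. Over an affine chart containing $s$ we have $E=\A^{r-1}_{R[t]}$. Let $R'$ be the localisation of $R[t]$ at the prime generated by the maximal ideal of $R$. After base change to $R'$, the line $L$ is replaced by its generic point, which is a closed point of the closed fibre of $\A^{r-1}_{R'}$. By Lemma \ref{stabsat} and induction, $C$ vanishes at this point. So $C$ is a bounded object whose cohomology objects are unions of sheaves with finite support, and $z^!C\to z^*C$ is an equivalence.

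Now apply Lemma \ref{trait} to the saturated motive $\lambda^!J$ on the local ring of $L$ at $z$. It gives $\HH^a(z^!h^q(\lambda^!J))=0$. So $\HH^a(z^!K)$ injects into $\HH^a(z^!C)=\HH^a(z^*C)$, and this injection factors through $\HH^a(z^*K)$.
\end{proof}

\begin{cor}\label{connective}
If $J$ is saturated, then $h^n(J)=0$ for $n>0$.
\end{cor}
\begin{proof}
Over a field, Proposition \ref{truncfield} shows that every map from an object of $\DM^\coh_c$ to $J$ is zero on $h^n$, which gives the claim. In general, suppose that $h^n(J)$ has a nonzero constructible subsheaf $F$. Let $x$ be a generic point of the closure of its support. By Lemmas \ref{closed} and \ref{stabsat} we may assume that Proposition \ref{acyclic} applies at $x$ and that $F$ is supported at $x$. Then $0\neq x^!F\subset x^!h^n(J)=h^n(x^!J)$. This contradicts the case of the field $\kappa(x)$.
\end{proof}

\subsection{The effective Nori realisation.}
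Let $\ccal$ be a small stable $\infty$-category, $\ecal$ a small abelian category, and $H\colon\ccal\to\ecal$ a cohomological functor. We write $H^n(M)=H(M[n])$ and assume that for each $M$ almost all $H^n(M)$ vanish. Let $\ical$ be the category of injective objects of $\acal=\Ind\ecal$, and extend $H$ to $\Ind\ccal\to\acal$. By Brown representability, each $I\in\ical$ determines an object $\widetilde{I}\in\Ind\ccal$ with
\[\Hom(-,\widetilde{I})\simeq\Hom_\acal(H(-),I).\]
Such lifts of injectives are familiar from Adams spectral sequences, see \cite{PP}. We consider the following condition.
\begin{itemize}
\item[(T)] Every $M\in\ccal$ has a morphism $M\to M'$ which is injective on $H^0$ and zero on $H^n$ for all $n>0$.
\end{itemize}
It is equivalent to the vanishing of $H^n(\widetilde{I})$ for all $I$ and all $n>0$. Indeed, under (T) any map $M\to\widetilde{I}$ factors through $M'$. Conversely, embed $H(M)$ in some $I$, write $\widetilde{I}$ as a filtered colimit of objects $M'$ of $\ccal$ under $M$, and go far enough in the colimit.

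\begin{lem}\label{lifting}
If $H$ satisfies \emph{(T)}, there is an exact functor $\rho\colon\ccal\to\Dd^b(\ecal)$ with an isomorphism $\HH^0\circ\rho\simeq H$. The space of such data is contractible.
\end{lem}
\begin{proof}
Enlarging the universe, let $\mathcal{P}$ be the stable $\infty$-category of additive functors from $\ical$ to spectra. For $K\in\Dd^+(\acal)$ put $Y(K)=\map(K,-)\in\mathcal{P}$, so that $\pi_nY(K)=\Hom(\HH^nK,-)$.

By the Yoneda lemma, $\map(K,K')\to\map(Y(K'),Y(K))$ is an equivalence for $K'\in\ical$, hence for bounded complexes of injectives. A bounded below complex of injectives is the limit of its stupid truncations, and $Y$ sends this limit to a colimit. So $Y$ is fully faithful. By induction on Postnikov towers, it identifies $\Dd^b(\ecal)^\op$ with the objects of $\mathcal{P}$ having finitely many nonzero homotopy functors, each of the form $\Hom(B,-)$ with $B\in\ecal$.

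Now $\Ind\ccal$ is the category of exact functors from $\ccal^\op$ to spectra. Through the formula
\[\map(\rho M,I)\simeq\map(M,\gamma(I)),\]
the data in the statement are thus the same as a functor $\gamma\colon\ical\to\Ind\ccal$ lifting the functor $I\mapsto\widetilde{I}$ to the homotopy category. For $n>0$ we have $\pi_n\map(\widetilde{I},\widetilde{I'})=\Hom(H^n(\widetilde{I}),I')=0$. So the objects $\widetilde{I}$ span an ordinary category, and the space of lifts is contractible.
\end{proof}

\begin{prop}\label{existence}
For every scheme $X$ there is an essentially unique exact functor $\re\colon\DM^\coh_c(X)\to\Dd^b(\Me(X))$ with $\HH^0\circ\re\simeq\He$. These functors commute with pullbacks, compatibly with composition.
\end{prop}
\begin{proof}
The objects $\widetilde{I}$ attached to $\He$ are saturated, since $\iota$ is exact and faithful. So for $X$ admissible, (T) follows from Corollary \ref{connective}. Any scheme is a cofiltered limit, with affine transitions, of schemes of finite type over $\Z[1/\ell]$ (\cite[Theorem C.9]{TT}). By continuity and pullback, (T) holds in general, and Lemma \ref{lifting} applies.

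Finally $f^*\re$ and $\re f^*$ both lift $f^*\He$, which satisfies (T). They are therefore canonically equivalent, and uniqueness gives the compatibility with composition.
\end{proof}

Put $\acal(X)=\Ind\Me(X)$. The t-structure on $\Dd_\ell(X)$ is right complete, so by \cite[Section 1.3.3]{HA} the functor $\iota$ extends uniquely to a t-exact functor $\iota\colon\Dd^+(\acal(X))\to\Dd_\ell(X)$. It is conservative and commutes with direct images along closed immersions.

\begin{lem}\label{compat}
For each $N\in\DM^\coh_c(X)$ there is an equivalence $\iota\re N\simeq\rho_\ell N$.
\end{lem}
\begin{proof}
Exact functors on the stable $\infty$-category $\mathrm{K}^b(\ical)$ of bounded complexes of injectives are the same as additive functors on $\ical$. So the functor $\gamma$ of Lemma \ref{lifting} extends to $\mathrm{K}^b(\ical)$, with $\map(\re N,K)\simeq\map(N,\gamma K)$. Since $\rho_\ell\widetilde{I}$ lies in degrees $\leqslant0$, there are natural maps $\rho_\ell\widetilde{I}\to h^0(\widetilde{I})\to\iota I$. They extend to a transformation $\rho_\ell\gamma\to\iota$.

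Each $f\colon\re N\to K$ with $K\in\mathrm{K}^b(\ical)$ thus yields a map $f'\colon\rho_\ell N\to\iota K$, naturally in $K$. We have $\HH^q(f')=\iota\HH^q(f)$. This holds by construction if $K=I[-q]$, and follows in general by composing with a map $K\to I[-q]$ which is injective on $\HH^q$. Take for $K$ the stupid truncation, in a large degree $n$, of an injective resolution of $\re N$. Then $f'$ identifies $\rho_\ell N$ with $\tau^{<n}\iota K=\iota\re N$.
\end{proof}

\begin{prop}\label{shriek}
Let $X$ and $z$ be as in Proposition \ref{acyclic}. The functor $z_*\colon\Dd^b(\Me(z))\to\Dd^b(\Me(X))$ has a right adjoint $z^!$, and $\iota z^!\simeq z^!\iota$.
\end{prop}
\begin{proof}
We first note that $\He(\widetilde{I})\to I$ is an isomorphism for each injective $I$. Indeed, $\acal(X)$ is a Gabriel quotient of the category of all additive presheaves on the homotopy category of $\DM^\coh_c(X)$ (\cite[Section 2]{Kra}). The fully faithful right adjoint of the quotient functor sends $I$ to the presheaf $\Hom(\He(-),I)=\Hom(-,\widetilde{I})$, and the quotient functor sends this presheaf to $\He(\widetilde{I})$.

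Let $z^\flat$ be the right adjoint of $z_*\colon\acal(z)\to\acal(X)$. It preserves injectives, and $z^!\widetilde{I}\simeq\widetilde{z^\flat I}$ because both objects represent the same functor. So the exchange map $\iota z^\flat I\to z^!\iota I$ is the edge map $h^0(z^!\widetilde{I})\to z^!h^0(\widetilde{I})$. It is an equivalence by Proposition \ref{acyclic}.

The exchange map $\iota\mathrm{R}z^\flat\to z^!\iota$ is thus a transformation between left t-exact functors on $\Dd^+(\acal(X))$ which is invertible on injectives. Hence it is invertible. For $K\in\Dd^b(\Me(X))$ it follows that $\iota\mathrm{R}z^\flat K$ is bounded and constructible, so $\mathrm{R}z^\flat K$ lies in $\Dd^b(\Me(z))$.
\end{proof}

\subsection{The equivalences of Artin motives and of \texorpdfstring{$1$}{1}-motives.}
For $M,N\in\DM^\coh_c(X)$ we put
\[\Phi_X(M,N)=\cofib\big(\map(M,N)\to\map(\re M,\re N)\big).\]
This is exact in each variable. Recall the category $\tcal(k)$ of Definition \ref{defT}.

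\begin{prop}\label{fieldcase}
Over a field $k$, we have $\Phi_k(M,N)=0$ for $M\in\tcal(k)$ and $N\in\DM^\coh_c(k)$.
\end{prop}
\begin{proof}
We may assume that $M\in\bcal(k)$, so that $\re M=\nu M$. The functors $\nu$ and $w$ of Proposition \ref{adjoint} are exact, so they induce an adjunction between the bounded derived categories, in which $\nu$ is still fully faithful.

The cofibre $C$ of $\omega N\to N$ satisfies $\omega C=0$. Hence $w$ kills all cohomology objects of $\re C$, and both $\map(M,C)$ and $\map(\nu M,\re C)$ vanish. We may therefore replace $N$ by $\omega N$, and then assume that $N\in\bcal(k)$. It remains to consider the maps
\[\Hom(M,N[n])\to\Ext^n_{\Me(k)}(\nu M,\nu N)\simeq\Ext^n_{\bcal(k)}(M,N).\]
For $n\leqslant1$ these are the identifications valid for the heart of any t-structure. For $n\geqslant2$ the source vanishes by Theorem \ref{recall}. So does the target, because the group $\Ext^2$ in a heart embeds in $\Hom(-,-[2])$.
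\end{proof}

\begin{prop}\label{relative}
Let $X$ be admissible and let $M\in\DM^1_c(X)$. Assume that for each $x\in X$, either $\kappa(x)$ satisfies \emph{(D)} or the cohomology of $x^*M$ has weights $\leqslant1$. Then $\Phi_X(M,N)=0$ for all $N\in\DM^\coh_c(X)$.
\end{prop}
\begin{proof}
We use Noetherian induction on a closed subset $Z$ outside which $M$ vanishes. Let $x$ be a generic point of $Z$, and let $X'=\lim U_\alpha$ be as in Lemma \ref{closed}, with $Z\cap X'=\{x\}$. Let $M_\alpha$ be the extension by zero of $M_{\mid U_\alpha}$. The cofibre of $M_\alpha\to M$ satisfies the hypothesis and vanishes outside $Z\smallsetminus U_\alpha$. So $\Phi_X(M,N)\simeq\Phi_X(M_\alpha,N)$ by induction.

Because $\re$ commutes with pullbacks, $\re M_\alpha$ is the extension by zero of $(\re M)_{\mid U_\alpha}$. By adjunction and continuity (Propositions \ref{stabop} and \ref{continuity}), restriction to $X'$ therefore gives
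\[\Phi_X(M,N)\simeq\colim_\alpha\Phi_X(M_\alpha,N)\simeq\Phi_{X'}(M_{\mid X'},N_{\mid X'}).\]
We may thus assume that $X=X'$. Then $M=x_*x^*M$ and $\re M=x_*\re x^*M$.

Consider the cofibre sequence $x_*x^!N\to N\to N'$ in $\DM^\coh_c(X)$, in which $x^!N'=0$. On both sides $x^*$ is fully faithful on objects supported at $x$. So $\Phi_X(M,x_*x^!N)=\Phi_{\kappa(x)}(x^*M,x^!N)$, which vanishes by Proposition \ref{fieldcase}. By Proposition \ref{shriek} and Lemma \ref{compat},
\[\iota x^!\re N'\simeq x^!\rho_\ell N'\simeq\rho_\ell x^!N'=0,\]
so that $x^!\re N'=0$. Hence $\map(M,N')$ and $\map(\re M,\re N')$ both vanish, and $\Phi_X(M,N)=0$.
\end{proof}

\begin{thm}\label{thmA}
Let $X$ be a scheme. Let $n=0$, or let $n=1$ and assume that $X$ is a $\Q$-scheme. Then
\[\map(M,N)\to\map(\re M,\re N)\]
is an equivalence for all $M\in\DM^n_c(X)$ and $N\in\DM^\coh_c(X)$. In particular
\[\DM^n(X)\to\DN^n_\eff(X)\]
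is an equivalence.
\end{thm}
\begin{proof}
Write $X$ as a cofiltered limit, with affine transitions, of schemes of finite type over $\Z[1/\ell]$ if $n=0$, and over $\Q$ if $n=1$. By continuity and Proposition \ref{existence} we may assume that $X$ is one of these schemes. Then Proposition \ref{relative} applies, because Artin motives have weight $0$ and fields of characteristic zero satisfy (D).

Thus $\re$ is fully faithful on $\DM^n_c(X)$. Its ind-extension is fully faithful as well, and its image is the localising subcategory generated by $\re(\DM^n_c(X))$.
\end{proof}

\begin{rem}\label{remp}
In positive characteristic the case $n=1$ cannot be had without some information on $1$-cycles. Suppose it holds over an algebraically closed field $k$, so that the simple object $\Q(-1)$ of $\Me(k)$ has endomorphism ring $\Q$. Curves $C_1,\dots,C_m$ on a smooth projective variety $Y$ define a map $\He(\Gamma(Y)[2])\to\Q(-1)^m$. The projection onto its cokernel is then given by a rational matrix. So all $\Q_\ell$-linear relations between the classes of the $C_i$ are generated by rational ones. This follows from (D), but we know no unconditional proof.
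\end{rem}

\subsection{Inverting the Lefschetz motive.}
In this section $k$ has characteristic zero and $p\colon X\to\Spec k$ is of finite type. We use the following facts from \cite{IM}, \cite{TubR} and \cite{RT}. The category $\DN_c(X)$ is continuous, and it is the bounded derived category of its ordinary heart $\Mc(X)$. It has a conservative t-exact $\ell$-adic realisation, which commutes with the operations and whose composite with $\rN$ is $\rho_\ell$. Over a field, $\HH^0\circ\rN\colon\DM_c(k)\to\mcal(k)$ is the universal factorisation of $h^0$ (see also \cite[Corollary 10.1.7]{HMS}). The category $\mcal(k)$ has an exact weight filtration, and its pure objects are semi-simple.

The functor $\HH^0\circ\rN$ kills the same morphisms as $h^0$. It induces an exact functor $\Me(X)\to\Mc(X)$, and so a functor $\sigma\colon\Dd^b(\Me(X))\to\DN_c(X)$ compatible with twists.

\begin{prop}\label{stabilisation}
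We have $\sigma\circ\re\simeq\rN$ on $\DM^\coh_c(X)$, and $\sigma$ induces an equivalence
\[\colim\Big(\Dd^b(\Me(X))\xrightarrow{(-1)}\Dd^b(\Me(X))\xrightarrow{(-1)}\cdots\Big)\simeq\DN_c(X).\]
\end{prop}
\begin{proof}
The first claim is the uniqueness in Lemma \ref{lifting}. Over a field the second follows from the universal property of $\mcal(k)$, as $\DM_c(k)$ is the union of the $\DM^\coh_c(k)(n)$.

For general $X$ we must show that the cofibre $\Psi(K,L)$ of
\[\colim_n\map(K(-n),L(-n))\to\map(\sigma K,\sigma L)\]
vanishes. The Noetherian induction of Proposition \ref{relative} uses only localisation and continuity. It reduces us to the case where $K$ is supported at a point $x$ to which Proposition \ref{shriek} applies. Form the cofibre sequence $x_*x^!L\to L\to L'$. The case of a field gives $\Psi(K,x_*x^!L)=0$. As $x^!\iota L'=0$, conservativity gives $x^!(L'(-n))=0$ for all $n$, and $x^!\sigma L'=0$. Hence $\Psi(K,L')=0$, and the functor is fully faithful.

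By the case of a field and continuity, any object of $\DN_c(X)$ is in the essential image over some nonempty open subset. The image is stable under $j_!$, $i_*$ and extensions, so a Noetherian induction gives essential surjectivity.
\end{proof}

\begin{lem}\label{kummer}
For $Q\in\mcal^1(k)$, the map $\Hom(\Q(-1),Q[a])\to\Ext^a_{\mcal(k)}(\Q(-1),\rN Q)$ is bijective for $a\leqslant0$ and injective for all $a$. If $Q$ is pure of weight $2$ it is bijective for all $a$.
\end{lem}
\begin{proof}
The last assertion is the comparison of Artin motives over a field, recalled in the introduction of \cite{TubA}. For the rest, only $a=0,1$ matter. By the five lemma, being bijective for $a=0$ and injective for $a=1$ is stable under extensions in $Q$. So we may assume that $Q$ is pure of weight $q\in\{0,1\}$. Both groups then vanish for $a=0$.

The motive $Q[-q]$ is a direct factor of $\Gamma(C)$ for a smooth projective curve $C$. It thus suffices to show that $\rN$ is injective on $\HH^1(C,\Q(1))=\mathcal{O}(C)^\times\otimes\Q$ and on $\HH^2(C,\Q(1))=\Pic(C)\otimes\Q$. By continuity we may assume that $k$ is finitely generated. Then $\mathcal{O}(C)^\times$ is the product of a finite group and a free abelian group, and $\Pic(C)$ is finitely generated by the Mordell--Weil--Néron theorem. So the Kummer maps to continuous cohomology with coefficients in $\Q_\ell(1)$ are injective on these two spaces. These maps are induced by $\rho_\ell$, which factors through $\rN$.
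\end{proof}

\begin{thm}\label{thmB}
For $M\in\DM^1_c(X)$ and $N\in\DM^\coh_c(X)$, the map
\[\Hom_{\DM(X)}(M,N)\to\Hom_{\DN(X)}(\rN M,\rN N)\]
is injective. It is bijective if $\HH^b(p_*\sHom(\rN M,\rN N))$ has weights $\geqslant0$ for all $b<0$.
\end{thm}
\begin{proof}
Put $P=p_*\sHom(M,N)(-1)$. For $M=g_\sharp\Q(-1)$ this is $(pg)_*g^*N$, so $P\in\DM^\coh_c(k)$ in general by Proposition \ref{stabop}. As $\rN$ commutes with the operations, our map is $\Hom(\Q(-1),P)\to\Hom(\Q(-1),\rN P)$.

For $V\in\mcal(k)$, let $\theta V\subset W_2V$ be the inverse image of the largest subobject of $\mathrm{Gr}^W_2V$ of the form $B(-1)$ with $B$ an Artin motive. Since pure objects are semi-simple, $\theta$ is an exact subfunctor of the identity. It is the identity on realisations of Deligne $1$-motives. So the counit of $\omega^1$ gives a morphism of cohomological functors
\[\HH^b(\rN\omega^1(-))\to\theta\HH^b(\rN(-))\]
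on $\DM^\coh_c(k)$. We claim that it is invertible. This can be checked on $\Gamma(Y)$ for $Y$ smooth and projective. For $b\neq2$ it follows from the description after Theorem \ref{recall}. For $b=2$ that description gives injectivity. Descending to a subfield of $\C$, we see that the target realises to Hodge classes. By the Lefschetz $(1,1)$-theorem its rank is at most that of $\NS(Y_{\overline{k}})$, which proves the claim.

The cofibre $C$ of $\omega^1P\to P$ therefore satisfies $\theta\rN C=0$ in $\Dd^b(\mcal(k))$. Every map from a shift of $\Q(-1)$ to $\rN C$ factors through $\theta\rN C$. So $\map(\Q(-1),\rN C)=0$, and $\map(\Q(-1),C)=0$ by adjunction. We may thus replace $P$ by $\omega^1P$.

By Theorem \ref{recall}, $\omega^1P\simeq\bigoplus_bQ^b[-b]$ with $Q^b\in\mcal^1(k)$, and $\rN Q^b=\theta\HH^b(\rN P)$. Lemma \ref{kummer} gives injectivity, and bijectivity on the summands with $b\geqslant0$. Under the weight hypothesis $Q^b$ is pure of weight $2$ for $b<0$, so the lemma gives bijectivity on the other summands too.
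\end{proof}

Pepin Lehalleur \cite{PLa}, \cite{PLb} constructed a motivic t-structure on $\DM^1_c(X)$ for which $\rho_\ell$, and hence $\rN$, is t-exact.

\begin{cor}
The functor $\rN$ is faithful on the homotopy category of $\DM^1_c(X)$. It is fully faithful on $\DM^0_c(X)$, and it induces a fully faithful exact functor $\DM^1_c(X)^\heartsuit\to\Mc(X)$.
\end{cor}
\begin{proof}
If $M$ is an Artin motive, then $p_*\sHom(M,N)$ is cohomological by Proposition \ref{stabop}, so its cohomology has weights $\geqslant0$. If $M$ and $N$ are in the heart, then $p_*\sHom(\rN M,\rN N)$ has no cohomology in negative degrees. In both cases Theorem \ref{thmB} gives a bijection.
\end{proof}

\begin{rem}\label{remDeligne}
The proof of Theorem \ref{thmB} shows that if $\rN$ is fully faithful on $\DM^1_c(k)$, then it is fully faithful on $\DM^1_c(X)$ for every $X$ of finite type over $k$. The statement over $k$ includes the equality $\Ext^1_{\mcal(k)}(\Q,\Q(1))=k^\times\otimes\Q$, which is a case of Deligne's conjecture transposed to Nori motives. We do not prove it. By Theorem \ref{thmA} and Proposition \ref{stabilisation}, it would follow from a cancellation theorem for $\Dd^b(\Me(k))$.
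\end{rem}

\end{document}
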